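\documentclass[12pt]{amsart}
\numberwithin{equation}{section}
\usepackage{amssymb,amsthm,mathrsfs,hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{rmk}{Remark}[section]

\def\GL{{\rm GL}}
\def\tr{{\rm tr}}
\def\diag{{\rm diag}}
\def\Sh{{\rm Sh}}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\Z{\mathbb{Z}}
\def\g{\mathfrak{g}}
\def\fk{\mathfrak{k}}
\def\fh{\mathfrak{h}}
\def\cO{\mathcal{O}}
\def\cU{\mathcal{U}}
\def\cL{\mathcal{L}}
\def\sW{\mathscr{W}}
\def\sS{\mathscr{S}}
\def\bn{\mathbf{n}}
\def\bd{\mathbf{d}}

\title{Test vectors for Archimedean Jacquet--Shalika integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We express the spherical Jacquet--Shalika integral on $\GL_m(\R)$ and $\GL_m(\C)$ as a Mellin--Barnes integral. We deduce that, for $m\ge3$ and every irreducible generic representation, no finite sum of Jacquet--Shalika integrals of $K$-finite Whittaker functions and standard Schwartz functions is a non-zero polynomial multiple of the exterior square $L$-factor. This was expected by Humphries and Jo. We also show that the $L$-factor is always a single Jacquet--Shalika integral of smooth data.
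\end{abstract}
\maketitle

\section{Introduction}

An integral representation gives an exact formula for an automorphic $L$-function only after the local data have been chosen. One therefore asks for data whose local zeta integral is the local $L$-factor, or at least a non-zero polynomial multiple of it. Following Humphries--Jo \cite{HJ}, we speak of strong and weak test vectors. At an Archimedean place the natural candidates are $K$-finite vectors together with standard Schwartz functions, that is, polynomial multiples of the Gaussian.

For several families of integrals these candidates succeed. Stade \cite{St1,St2} proved that spherical vectors are strong test vectors for the Rankin--Selberg integrals on $\GL_m\times\GL_m$ and $\GL_m\times\GL_{m-1}$, and for the Bump--Friedberg integrals. Humphries--Jo \cite{HJ} proved that Archimedean newforms are weak test vectors for the $\GL_m\times\GL_m$, Flicker and Bump--Friedberg integrals. On $\GL_m\times\GL_{m-2}$, however, the spherical integral is the $L$-factor times a Barnes integral, by Ishii--Stade \cite{IS}; see also \cite[\S\,2.6]{Bu}.

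The exterior square integral of Jacquet and Shalika \cite{JS} contains a unipotent integration, so it is not a Mellin transform of the Whittaker function on a torus. Over a non-Archimedean field, newforms are weak test vectors for it by Miyauchi--Yamauchi \cite{MY}. Over an Archimedean field, Belt \cite{Be} obtained its meromorphic continuation, and Jiang--Liu--Sun--Tian \cite{JLST} established the functional equation and the holomorphy of its quotient by the $L$-factor. Recently Jo--Yadav \cite{JY} proved that the $L$-factor is a finite sum of such integrals with smooth data.

Two questions remain. First, Humphries and Jo \cite[\S\,1.3]{HJ} expect that there are no $K$-finite weak test vectors, and they state this separately for spherical data on $\GL_{2n}$ \cite[Remark 8.28]{HJ}. Second, on $\GL_{2n}$ the integral is bilinear in its data, so a finite sum does not give a strong test vector. We treat both questions. Our main tool is a formula for the spherical integral, which we derive from the propagation formula for Whittaker functions and identities of Stade and Gustafson. It expands the integral over the symplectic tempered spectrum. Expansions over this spectrum were obtained over $p$-adic fields by Duhamel \cite{Du}, using a different method due to Beuzart-Plessis \cite{BP}.

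\subsection{Main results}

Let $F=\R$ or $\C$, and put $\kappa=[F:\R]/2$, $\beta=2\pi\kappa$ and $\gamma(x)=\beta^{-x}\Gamma(x)$. A factor containing $\pm$ stands for the product over all signs. Let $m\ge2$ and $n=\lfloor m/2\rfloor$. We write $J(s,W,\Phi)$ for the Jacquet--Shalika integral \eqref{E:JS} on $\GL_m(F)$. Here $\Phi\in\sS(F^n)$, and $\Phi$ is to be omitted when $m$ is odd.

Let $W_\alpha$ be the spherical Whittaker function of $|\cdot|^{2\alpha_1}\times\cdots\times|\cdot|^{2\alpha_m}$, where $|\cdot|$ is the usual modulus. Let $\Phi^\circ$ be the Gaussian, and let $\Sh_z$ be the spherical Shalika function on $\GL_{2n}(F)$ with parameter $(z,-z)$. It is given by the integral \eqref{E:Sh} and by the series in Proposition \ref{P:series}.

\begin{thm}[Theorem \ref{T:formula}]\label{T:A}
Put $x_j=\alpha_j+\kappa s/2$. If $\Re x_j>0$ for all $j$, then
\[
J(s,W_\alpha,\Phi^\circ)=\frac{1}{2^nn!(2\pi i)^n}\int_{(i\R)^n}
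\frac{\prod_{j=1}^m\prod_{k=1}^n\gamma(x_j\pm z_k)}{\prod_k\gamma(\pm2z_k)\prod_{k<l}\gamma(\pm z_k\pm z_l)}\,\Sh_z(1)\,dz.
\]
\end{thm}

\begin{thm}[Theorem \ref{T:decay}]\label{T:B}
Let $m\ge3$ and let $\pi$ be an irreducible generic representation of $\GL_m(F)$. Let $W\in\sW(\pi,\psi)$ be $K$-finite and let $\Phi$ be standard. Then there is $c>0$ such that
\[
\frac{J(s,W,\Phi)}{L(s,\pi,\wedge^2)}=O\bigl(\exp(-c\,s^{1-2/m})\bigr)\quad\text{as $s\to+\infty$ in $\R$.}
\]
In particular, no finite sum of such integrals is a non-zero polynomial multiple of $L(s,\pi,\wedge^2)$.
\end{thm}

\begin{thm}[Theorem \ref{T:single}]\label{T:C}
Let $m\ge2$ and let $\pi$ be an irreducible generic representation of $\GL_m(F)$. There exist $W\in\sW(\pi,\psi)$ and $\Phi\in\sS(F^n)$ with $J(s,W,\Phi)=L(s,\pi,\wedge^2)$.
\end{thm}

\begin{rmk}
For $m=2$ the integral is $W(1)$ times a Tate integral, so the condition $m\ge3$ in Theorem \ref{T:B} is necessary. For even $m\ge4$, we do not decide whether a $K$-finite $W$ and a non-standard $\Phi$ can form a test vector. Theorem \ref{T:C} is new for even $m\ge4$. Its proof uses the preprints \cite{JLST,JY}, on which Theorems \ref{T:A} and \ref{T:B} do not depend.
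\end{rmk}

Here is the plan of the paper. After fixing notation in \S\,\ref{S:notation}, we collect properties of spherical Whittaker functions in \S\,\ref{S:Whittaker}. In \S\,\ref{S:Shalika} we prove Theorem \ref{T:A} and expand $\Sh_z$ into series. In \S\,\ref{S:finite} we reduce $K$-finite data to spherical data and prove Theorem \ref{T:B}. Theorem \ref{T:C} is proved in \S\,\ref{S:smooth}.

\section{Notation}\label{S:notation}

\subsection{}
The normalized absolute value is $|a|_F=|a|^{2\kappa}$. We take $\psi(a)=e^{2\pi i\,\tr_{F/\R}(a)}$ and the self-dual measure on $F$. The usual factor $\Gamma_F(s)$ is a constant multiple of $\gamma(\kappa s)$. We write $a^*$ for the conjugate transpose, so that $\Phi^\circ(y)=e^{-\beta yy^*}$ for row vectors $y$. Polynomials on an $F$-vector space are polynomials in the real coordinates. For $x\in\C^r$ we put $\Sigma x=\sum_jx_j$, and a scalar added to $x$ is added to every coordinate.

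\subsection{}
Let $G_r=\GL_r(F)=N_rA_rK_r$, where $N_r$ is upper unipotent, $A_r$ is positive diagonal, and $K_r$ is ${\rm O}(r)$ or ${\rm U}(r)$. Let $\delta_r$ be the modulus character of the upper Borel subgroup. We use $dg=\delta_r(t)^{-1}dv\,dt\,dk$, with $dt=\prod_j2\,dt_j/t_j$ and ${\rm vol}(K_r)=1$. For $t\in A_r$ put
\[
\varrho_j(t)=t_j/t_{j+1}\quad(j<r),\qquad \varrho_r(t)=t_r.
\]
For a right $K_r$-invariant function $f$, let $\tilde f=\delta_r^{-1/2}f|_{A_r}$. We write $\|g\|$ for the larger of the operator norms of $g$ and $g^{-1}$, and $e_r=(0,\dots,0,1)$. Representations are Casselman--Wallach representations, and Whittaker models $\sW(\pi,\psi)$ are taken with respect to $\psi_r(v)=\psi(\sum_jv_{j,j+1})$.

\subsection{}
Let $G=G_{2n}$, and drop the index $2n$ from $N,A,K,\delta$ as well. Put
\[
\bn(Z)=\begin{pmatrix}1_n&Z\\0&1_n\end{pmatrix},\qquad \bd(a,b)=\begin{pmatrix}a&0\\0&b\end{pmatrix}.
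\]
Let $\sigma$ be the matrix of the permutation $k\mapsto2k-1$, $n+k\mapsto2k$. Suppose that a function $f$ on $G$ transforms on the left under $N$ either by $\psi_{2n}$ or by $\psi'(v)=\psi(\sum_kv_{2k-1,2k})$. Whenever the integrals converge, we set
\[
\cU f(g)=\int_{\mathfrak b\backslash M_n(F)}f(\sigma\bn(Z)g)\psi(-\tr Z)\,dZ,\qquad
\cO f(g)=\int_{N_n\backslash G_n}\cU f(\bd(h,h)g)\,dh.
\]
Here $\mathfrak b$ is the space of upper triangular matrices, so $Z$ may be taken strictly lower triangular. The Jacquet--Shalika integral is
\begin{equation}\label{E:JS}
J(s,W,\Phi)=\cO f(1),\qquad
f(g)=\begin{cases}W(g)\,(\Phi^\circ\otimes\Phi)(e_{2n}g)\,|\det g|_F^{s/2}&m=2n,\\ W(\diag(g,1))\,|\det g|_F^{(s-1)/2}&m=2n+1.\end{cases}
\end{equation}
By a \emph{Shalika function} we mean a smooth function $S$ on $G$ such that
\[
S(\bn(Z)\bd(h,h)gk)=\psi(\tr Z)S(g)\quad\text{for $Z\in M_n(F)$, $h\in G_n$, $k\in K$.}
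\]

\subsection{}\label{SS:symbols}
Let $\g,\fk$ be the real Lie algebras of $G,K$. The complex enveloping algebra $U(\g)$ acts by right differentiation. An element $\zeta$ of its center $Z(\g)$ acts on $|\cdot|^{2\lambda_1}\times\cdots\times|\cdot|^{2\lambda_{2n}}$ by a symmetric polynomial $\zeta(\lambda)$. Using the form $\Re\,\tr(EX)$, we regard principal symbols as polynomials in $E\in\g$. Fix $\zeta_j\in Z(\g)$ with symbol $\Re\,\tr(E^j)$.

We use the following consequence of the Poincar\'e--Birkhoff--Witt theorem. Let $\fh\subset\g$ be a subalgebra normalized by a compact subgroup $C\subset K$. Let $\ell$ be an ${\rm Ad}(C)$-invariant linear form on $U(\g)$ that kills $U(\g)\fk$ and satisfies $\ell(Xu)=\chi(X)\ell(u)$ for $X\in\fh$, where $\chi$ is a character. Then, up to the value of $\ell$ at an element of lower order, $\ell(u)$ depends only on the $C$-average of the symbol of $u$ restricted to $(\fh+\fk)^\perp$.

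\section{Spherical Whittaker functions}\label{S:Whittaker}

\subsection{Propagation formula}
For $x\in\C^m$ we normalize the spherical Whittaker function $W_x$ by $\widetilde W_x=\Psi_x$, where $\Psi_x(t)=t^{2x}$ for $m=1$ and
\begin{equation}\label{E:prop}
\Psi_x(t)=\int_{A_{m-1}}\exp\Bigl(-\beta\sum_{j<m}\Bigl(\frac{t_j^2}{\tau_j^2}+\frac{\tau_j^2}{t_{j+1}^2}\Bigr)\Bigr)\Bigl(\frac{\det t}{\det\tau}\Bigr)^{2x_m}\Psi_{(x_1,\dots,x_{m-1})}(\tau)\,d\tau.
\end{equation}
This is Givental's integral \cite{GKLO}. Over both fields it is the theta lift from $G_{m-1}$ to $G_m$ with a Gaussian test function \cite[Theorem 4.1]{CC}. With $\partial_j=t_j\,\partial/\partial t_j$, the Casimir equation reads
\begin{equation}\label{E:Toda}
\Bigl(\frac18\sum_j\partial_j^2-\beta^2\sum_{j<m}\varrho_j^2\Bigr)\Psi_x=\frac12\sum_jx_j^2\,\Psi_x.
\end{equation}

Let $f_x$ be the function $f$ in \eqref{E:JS} for $W=W_x$, $\Phi=\Phi^\circ$ and $s=0$. Thus $\tilde f_x(t)=\Psi_x(t)e^{-\beta t_{2n}^2}$ for even $m$, and $\tilde f_x(t)=\Psi_x(t,1)$ for odd $m$. We have
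\[
J(s,W_\alpha,\Phi^\circ)=\cO f_{\alpha+\kappa s/2}(1).
\]
For $z\in\C^n$ put
\[
\Gamma_x(z)=\prod_{j,k}\gamma(x_j\pm z_k),\qquad
\mu(z)^{-1}=2^nn!(2\pi i)^n\prod_k\gamma(\pm2z_k)\prod_{k<l}\gamma(\pm z_k\pm z_l).
\]
Assume that all $\Re x_j>0$. Since $m\ge2n$, Stirling's formula shows that $\Gamma_x\mu$ has polynomial growth on $(i\R)^n$. For $\lambda\in(i\R)^{2n}$ and $w>0$ we have
\begin{align}
\int_A\tilde f_x(t)\Psi_{-\lambda}(t)\,dt&=\prod_{j=1}^m\prod_{l=1}^{2n}\gamma(x_j-\lambda_l),\label{E:RS}\\
\int_A\tilde f_x(t)\prod_k\varrho_{2k-1}(t)^{2w}\,dt&=\int_{(i\R)^n}\Gamma_x(z)\prod_k\gamma(w\pm z_k)\,\mu(z)\,dz.\label{E:BF}
\end{align}
Here \eqref{E:RS} is Stade's evaluation of the Rankin--Selberg integrals \cite[Theorem 3.4]{St1}, \cite[Theorem 1.1]{St2}. Both sides of \eqref{E:BF} are equal to
\[
\gamma(w+\Sigma x)^{2n-m}\prod_j\gamma(w+x_j)\prod_{j<l}\gamma(x_j+x_l).
\]
For the left side this is Stade's evaluation of the Bump--Friedberg integral \cite[Theorem 3.3]{St1}. For the right side it is Gustafson's integral of type $C_n$ \cite[\S\,9]{Gu}, in which one of the $2n+2$ parameters is sent to $+\infty$ when $m$ is even. Stade's identities are stated for Givental's normalization in \cite[\S\,7]{OSZ}, with $\beta=1$ and coordinates $t_j^{-2}$. Our form follows by rescaling $t_j^2$ by $\beta^{m+1-2j}$.

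\subsection{Estimates}
For $z\in\C^n$ let $F_z$ be the right $K$-invariant function on $G$ that transforms by $\psi'$ under $N$ and satisfies
\[
\widetilde F_z(t)=\prod_k2K_{2z_k}(2\beta\varrho_{2k-1}(t)),
\]
where $K_\nu$ is the Bessel function. It is a degenerate Whittaker function for the representation induced from $\GL_2(F)^n$ with parameters $(z_k,-z_k)$. Hence $\zeta F_z=\zeta(z,-z)F_z$ for $\zeta\in Z(\g)$.

\begin{lm}\label{L:gauge}
Let $f=f_x$ with all $\Re x_j>0$, or let $f=F_z$. For $u\in U(\g)$, $j\ge0$ and $X$ in the unit ball of $\g$,
\[
|uf(g)|\ll_u\xi(g),\qquad|X^jf(g)|\le C^{j+1}j!\,\xi(g).
\]
Here, for $g\in NtK$,
\[
\xi(g)=\delta(t)^{1/2}\times\begin{cases}\prod_{l=1}^{2n}\varrho_l^{\epsilon}e^{-c\varrho_l}&f=f_x,\\ \prod_{k=1}^ne^{-|\Im z_k|}\varrho_{2k-1}^{-M}e^{-c\varrho_{2k-1}}&f=F_z.\end{cases}
\]
The positive constants $C,c,\epsilon,M$ and the implied constants are locally uniform in $x$ and in $\Re z$.
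\end{lm}

\begin{proof}
We first bound $\tilde f$ on the sector $|\arg t_j|\le1/8$. We claim that if all $\Re x_j\ge0$, then for every $\eta>0$
\[
|\Psi_x(t)|\ll(1+|t_m|)^C\|t\|^\eta\exp\Bigl(-\frac\beta2\sum_{j<m}|\varrho_j|\Bigr).
\]
The exponential in \eqref{E:prop} is bounded by the cube of
\[
\exp\Bigl(-\frac\beta4\sum_j\bigl(|t_j|^2\tau_j^{-2}+\tau_j^2|t_{j+1}|^{-2}\bigr)\Bigr).
\]
The first copy is at most $\exp(-\frac\beta2\sum_j|\varrho_j|)$. The second absorbs the positive powers of $|t_j|/\tau_j$ and $\tau_{m-1}/|t_m|$ that come from the determinant and the inductive hypothesis. The integral of the third against $\|\tau\|^{\eta}$ is $O(\|t\|^{m\eta})$. This proves the claim. Since $\Psi_{x+\epsilon}=(\det t)^{2\epsilon}\Psi_x$, the function $\tilde f_x$ obeys the stated bound on the sector. The same holds for $\widetilde F_z$, as one sees by rotating the path through the angle $\pm1/2$ in
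\[
2K_{2z}(2\beta\varrho)=\int_0^\infty e^{-\beta\varrho(v+1/v)}v^{2z}\,dv/v.
\]

The Iwasawa components $v(X)\in N$ and $t(X)\in A$ of $e^X$ extend holomorphically to small $X\in\g\otimes_\R\C$. For $g=v_0tk$ and $X'={\rm Ad}(k)X$, the value $f(ge^X)$ is $f(t\,t(X'))$ times the character of $N$ evaluated at $v_0\,t\,v(X')t^{-1}$. The latter has modulus $\exp(O(|X|\sum_l\varrho_l))$, where the sum is over the simple roots on which the character is non-trivial. After decreasing $c$, we see that $X\mapsto f(ge^X)$ is holomorphic and $O(\xi(g))$ on a fixed ball. Now apply Cauchy's inequalities.
\end{proof}

\subsection{Shifts of the parameter}
Put $y=e_{2n}g$. Let $\mathcal B$ be the algebra of operators generated by $Z(\g)$ and multiplication by $yy^*$. Let $\mathcal R$ be the ring obtained from $\C[x]$ by inverting all $x_j-x_l-p$ with $j\ne l$ and $p\in\Z$.

\begin{lm}\label{L:shift}
For $B\in\mathcal B$ there are finitely many $c_p\in\mathcal R$, indexed by $p\in\Z_{\ge0}^m$, such that
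\[
Bf_x=\sum_pc_p(x)f_{x+p}
\]
whenever all $\Re x_j>0$ and $x_j-x_l\notin\Z$ for $j\ne l$. For $B=\zeta\in Z(\g)$ they may be chosen so that $\zeta(z,-z)\Gamma_x(z)=\sum_pc_p(x)\Gamma_{x+p}(z)$.
\end{lm}

\begin{proof}
We shift only the first $2n$ coordinates. For $p\in\Z_{\ge0}^{2n}$ put
\[
P_p(\lambda)=\prod_{j,l\le2n}\frac{\gamma(x_j+p_j-\lambda_l)}{\gamma(x_j-\lambda_l)}.
\]
This is a symmetric polynomial of degree $\Sigma p$ in each variable. At $\lambda=(x_j+p'_j)_{j\le2n}$, with $p'\in\Z_{\ge0}^{2n}$, it vanishes unless $p_j\le p'_j$ for all $j$. For $p'=p$ its value is a unit of $\mathcal R$. The number of $p$ with $\Sigma p\le d$ is the dimension of the space of symmetric polynomials of degree at most $d$ in each variable. Therefore $\zeta(\lambda)=\sum_pc_pP_p(\lambda)$ with $c_p\in\mathcal R$, which gives the last assertion. By \eqref{E:RS} and integration by parts, $\zeta f_x$ and $\sum_pc_pf_{x+p}$ have the same Whittaker transform. They are square-integrable on $N\backslash G$ by Lemma \ref{L:gauge}, so they are equal by the Plancherel theorem \cite{Ko}.

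Finally, $yy^*=t_{2n}^2$ on $NtK$, and $\partial=\sum_{j\le2n}\partial_j$ comes from $Z(\g)$. For even $m$ we have $2\beta\,yy^*f_x=(2\Sigma x-\partial)f_x$. For odd $m$ we substitute $\partial_m=2\Sigma x-\partial$ in \eqref{E:Toda}. In both cases $yy^*f_x\in\C[x]Z(\g)f_x$. The lemma follows because $\mathcal R$ is stable under integral shifts.
\end{proof}

\section{Shalika functions}\label{S:Shalika}

\subsection{Convergence}
For $b\in N_nA_n$ we have $\cU F_z(\bd(b,b)g)=\delta_n(b)\cU F_z(g)$. Hence
\begin{equation}\label{E:Sh}
\Sh_z(g)=\int_{K_n}\cU F_z(\bd(k,k)g)\,dk
\end{equation}
is formally a Shalika function with infinitesimal character $(z,-z)$. It is even in each $z_k$. Let $\mathcal E$ be the space of Shalika functions $S$ for which there are $C,M$ with
\[
|uS(g)|\ll_u\|g\|^M,\qquad|X^jS(g)|\le C^{j+1}j!\,\|g\|^M
\]
for all $u,j,X$ as in Lemma \ref{L:gauge}.

\begin{lm}\label{L:conv}
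If all $\Re x_j>0$, then $\cO f_x$ converges absolutely, is holomorphic in $x$, and lies in $\mathcal E$. The same holds for $\Sh_z$ with $z\in\C^n$. For bounded $\Re z$, the bounds defining $\mathcal E$ hold uniformly for $e^{\sum_k|\Im z_k|}\Sh_z$.
\end{lm}

\begin{proof}
For $Z$ strictly lower triangular, let $\tau=\tau(Z)\in A$ be the Iwasawa component of $\sigma\bn(Z)\sigma^{-1}$. Then $\tau_j$ is the distance from row $j$ to the span of the later rows. Row $2k$ is a unit vector, and only row $2k-1$ has a non-zero entry in column $2k-1$. Thus $\tau_{2k}\le1\le\tau_{2k-1}$, and $\det\tau=1$. Each $Z_{kl}$ is a maximal minor of the rows $2k-1,\dots,2n$, so $|Z_{kl}|\le\tau_{2k-1}\cdots\tau_{2n}$. It follows that
\begin{equation}\label{E:r}
r(Z):=\prod_k\varrho_{2k-1}(\tau)=\prod_k\tau_{2k-1}^2\ \ge\ \max_{j,k,l}\bigl(\tau_j^{\pm1},|Z_{kl}|\bigr).
\end{equation}
Compare \cite[\S\,5]{JS}.

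In $\xi$, replace each $e^{-c\varrho}$ by $(1+\varrho)^{-M'}$ with $M'$ large. The new function satisfies $\xi(g'g)\ll\xi(g')\|g\|^{M''}$ for some $M''$, so it suffices to integrate it at $g=1$. In the case of $\cO f_x$, move $\bd(t,t)$, for $t\in A_n$, to the left of $\bn(Z)$. The modulus characters cancel, and the integral over $t$ converges in the coordinates $\varrho_2,\varrho_4,\dots,\varrho_{2n}$. In both cases we are left with
\[
\int\delta(\tau)^{1/2}r(Z)^{O(1)-M'}\,dZ,
\]
which converges by \eqref{E:r}.
\end{proof}

\subsection{Friedberg--Jacquet integrals}
Let $S\in\mathcal E$. At the point $\bd(a,1)$, differentiation along $\bn(Z)$ is multiplication by $2\pi i\,\tr_{F/\R}\tr(aZ)$. Let $|a|$ be the Euclidean norm. The bounds defining $\mathcal E$ then give $c,M>0$ such that, for all $u$ and $j$,
\begin{equation}\label{E:decay a}
uS(\bd(a,1))\ll|\det a|^{-M}(1+|a|)^{-j},\qquad S(\bd(a,1))\ll|\det a|^{-M}e^{-c|a|}.
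\end{equation}
So for large $w$ the integral of Friedberg--Jacquet \cite{FJ}
\[
\Lambda_w(S)=\int_{G_n}S(\bd(a,1))\,|\det a|^{2w-\kappa}\,da
\]
converges for $S$ and for all its derivatives.

\begin{lm}\label{L:unfold}
There is $w_0$, depending only on $m$, such that for $w\ge w_0$, $\Re x_j>0$ and $z\in(i\R)^n$,
\[
\Lambda_w(\cO f_x)=\int_A\tilde f_x(t)\prod_k\varrho_{2k-1}(t)^{2w}\,dt,\qquad\Lambda_w(\Sh_z)=\prod_k\gamma(w\pm z_k).
\]
\end{lm}

\begin{proof}
Let $f=f_x$ or $F_z$. For $v\in N_n$,
\[
\cU f(\bd(v,1)g)=\int f(\sigma\bn(Z)g)\,\psi\Bigl(-\sum_{k<l}v_{kl}Z_{lk}\Bigr)\,dZ,
\]
where $Z$ is strictly lower triangular. Fourier inversion gives $\int_{N_n}\cU f(\bd(v,1)g)\,dv=f(\sigma g)$. Hence
\[
\Lambda_w(\cO f_x)=\int_{(N_n\backslash G_n)^2}f_x(\sigma\bd(a,b))\,|\det ab^{-1}|^{2w-\kappa}\,da\,db,
\]
and the Iwasawa decomposition gives the first formula. In the same way
\[
\Lambda_w(\Sh_z)=\int_{A_n}\prod_k2K_{2z_k}(2\beta t_k)t_k^{2w}\,dt=\prod_k\gamma(w\pm z_k).
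\]

It remains to justify the interchanges. The $L^1$-norm of a Fourier transform is unchanged by linear substitutions, and it is bounded by the $L^1$-norms of finitely many derivatives. So for $a,b\in A_n$ and $t=\sigma\bd(a,b)\sigma^{-1}$,
\[
\int_{N_n}|\cU f(\bd(va,b))|\,dv\ll\int\xi(t\,\tau(Z))\,dZ.
\]
Integrate this over the torus variables with the weights above, and translate them to absorb $\tau(Z)$. The result is $O(\int\delta(\tau)^{1/2}r(Z)^{-2w}dZ)$, which is finite for large $w$ by \eqref{E:r}.
\end{proof}

\begin{lm}\label{L:unique}
Let $S\in\mathcal E$ and let $w$ be sufficiently large. If $\Lambda_w(\zeta S)=0$ for all $\zeta\in Z(\g)$, then $S=0$.
\end{lm}

\begin{proof}
Apply \S\,\ref{SS:symbols} to $\ell(u)=\Lambda_w(uS)$, with $\fh$ the block diagonal subalgebra and $C=K_n\times K_n$. The space $(\fh+\fk)^\perp$ consists of the matrices $\left(\begin{smallmatrix}0&Z\\Z^*&0\end{smallmatrix}\right)$. Its ring of invariants is generated by the $\tr((ZZ^*)^j)$, which are the restricted symbols of the $\zeta_{2j}/2$. By induction on the order, $\ell=0$. Taking $u$ to be a product of derivatives along the $\bn(Z)$, we find that all polynomial moments of the measure $S(\bd(a,1))|\det a|^{2w-\kappa}da$ on $M_n(F)$ vanish. By \eqref{E:decay a}, its Fourier transform is holomorphic in a tube around the real points. So the measure is zero, and $S=0$.
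\end{proof}

\subsection{The formula}

\begin{thm}\label{T:formula}
If all $\Re x_j>0$, then for $g\in G$
\[
\cO f_x(g)=\int_{(i\R)^n}\Gamma_x(z)\,\Sh_z(g)\,\mu(z)\,dz,
\]
and $U(\g)$ may be applied under the integral sign.
\end{thm}

\begin{proof}
By Lemma \ref{L:conv}, both sides lie in $\mathcal E$ and are holomorphic in $x$, and we may differentiate under the integral sign. Let $D_x$ be their difference. By Lemma \ref{L:unfold} and \eqref{E:BF}, $\Lambda_w(D_x)=0$ for $w\ge w_0$. We may assume that $x_j-x_l\notin\Z$ for $j\ne l$. Lemma \ref{L:shift} then gives $\zeta D_x=\sum_pc_p(x)D_{x+p}$, so that $\Lambda_w(\zeta D_x)=0$ for every $\zeta\in Z(\g)$. Hence $D_x=0$ by Lemma \ref{L:unique}.
\end{proof}

\subsection{Series expansion}
We now prove an Archimedean counterpart of Sakellaridis's formula \cite{Sa} for $p$-adic Shalika functions. A Shalika function $S$ corresponds to the bi-$K_n$-invariant function $S^\flat(a)=|\det a|_F^{-n/2}S(\bd(a,1))$ on $G_n$.

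For $\lambda\in\C^n$ let $\phi_\lambda$ be the zonal spherical function of $|\cdot|^{2\lambda_1}\times\cdots\times|\cdot|^{2\lambda_n}$. Put $q(\lambda)=\sum_k\lambda_k^2$, and normalize the Casimir operator $\Delta$ of $G_n$ by $\Delta\phi_\lambda=q(\lambda)\phi_\lambda$. Let $1_{(k)}$ be the $k$-th basis vector of $\C^n$. The Pieri formula (see \cite{DE}) states that $\tr(aa^*)\phi_\lambda(a)=\mathcal P\phi_\lambda(a)$, where
\[
\mathcal Ph(\lambda)=\sum_k\prod_{l\ne k}\frac{\lambda_k-\lambda_l+\kappa}{\lambda_k-\lambda_l}\,h(\lambda+1_{(k)}).
\]
Let $Q_z$ be multiplication by $(q(\lambda)-q(z))^{-1}$. Define a Shalika function $I_z$ and a coefficient $c(z)$ by
\[
I_z^\flat=\sum_{j\ge0}\beta^{2j}\,(\mathcal PQ_z)^j\phi_\lambda\big|_{\lambda=z},\qquad
c(z)=\prod_k\gamma(-2z_k)\prod_{k<l}\frac{\gamma(-z_k-z_l)}{\gamma(\kappa-z_k-z_l)}.
\]

\begin{prop}\label{P:series}
The function $I_z$ is meromorphic in $z\in\C^n$. It is holomorphic near the region where all $\Re z_k\ge0$, and for $u\in U(\g)$ the value $uI_z(1)$ has polynomial growth in that region. Moreover,
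\begin{equation}\label{E:connection}
\Sh_z=\sum_{\varepsilon\in\{\pm1\}^n}c(\varepsilon z)I_{\varepsilon z}.
\end{equation}
\end{prop}

\begin{proof}
The operator $\mathcal P$ preserves symmetric functions and creates no poles on them, since the residues along $\lambda_k=\lambda_l$ cancel. So the terms of the series are holomorphic off the hyperplanes $q(z+p)=q(z)$, where $0\ne p\in\Z_{\ge0}^n$. This family is locally finite. If all $\Re z_k\ge-1/4$, then
\[
\Re\bigl(q(z+p)-q(z)\bigr)\ge(\Sigma p)^2/2n.
\]
Suppose in addition that the $z_k-z_l$ stay a fixed distance from $\Z$. The coefficients of $\mathcal P$ are then bounded, and the $j$-th term contributes $O(C^jj!^{-2}(1+|z|+j)^{\deg u})$ to $uI_z(1)$. For any $z$ with all $\Re z_k\ge-1/8$, both conditions hold on some circle $\{z+\omega(1,2,\dots,n):|\omega|=\rho\}$ with $\rho\le1/8n$, and with a distance depending only on $n$. The maximum principle gives the same bound at $z$. The same argument shows that the series and its derivatives in $a$ converge locally uniformly for $a\in G_n$ and $z$ off the hyperplanes. This proves the first two assertions.

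In the rest of the proof, $z$ avoids a suitable countable union of hyperplanes. Let $E_z$ be the space of Shalika functions with infinitesimal character $(z,-z)$. Its elements are real analytic on $G/K$ by elliptic regularity. Apply \S\,\ref{SS:symbols} to $\ell(u)=uS(1)$, with $\fh$ the Lie algebra of the Shalika group $\{\bn(Z)\bd(h,h)\}$ and $C$ the diagonal $K_n$. Then $(\fh+\fk)^\perp$ consists of the matrices $\diag(H,-H)$ with $H=H^*$. Its ring of invariants is generated by $2^n$ homogeneous elements as a module over the algebra generated by the $\tr(H^{2j})$. So the Taylor series of $S\in E_z$ at $1$ is determined by $2^n$ numbers, and $\dim E_z\le2^n$.

Next we show that $I_z\in E_z$. By the Poincar\'e--Birkhoff--Witt theorem, $\zeta\in Z(\g)$ acts on $S^\flat$ by a finite sum $\sum_{j\ge0}\zeta^{(j)}$. Here $\zeta^{(j)}$ is a combination of left and right derivatives with coefficients that are homogeneous polynomials of degree $j$ in $a$, and $\zeta^{(0)}\phi_\lambda=\zeta(\lambda,-\lambda)\phi_\lambda$. The Casimir element acts by $\Delta-\beta^2\tr(aa^*)$, and by construction $I_z^\flat$ is an eigenfunction with eigenvalue $q(z)$. Hence the same is true of
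\[
\bigl((\zeta-\zeta(z,-z))I_z\bigr)^\flat=\sum_{j\ge1}R_j,
\]
where $R_j$ is homogeneous of degree $2\Sigma z+j$. The first non-zero $R_j$, if there is one, satisfies $\Delta R_j=q(z)R_j$. But $R_j$ is a sum of matrix coefficients of the tensor product of the principal series with parameter $z$ and the polynomials of degree $j$. This tensor product is filtered by principal series. On each of them $\Delta$ acts by $q(z+p/2)$ plus a constant, where $p\in\Z_{\ge0}^n$ and $\Sigma p=j$. These scalars differ from $q(z)$ by our choice of $z$. So all $R_j$ vanish.

The $I_{\varepsilon z}$ are linearly independent because the degrees $2\Sigma(\varepsilon z)$ are distinct modulo $\Z$. They therefore form a basis of $E_z$. The coefficients of $\Sh_z$ in this basis are meromorphic in $z$ by Cramer's rule. As $\Sh_z$ is even in each $z_k$, it suffices to find the coefficient of $I_z$ when all $\Re z_k\ll0$. It is the limit of $b^{-2\Sigma z}\,\Sh_z^\flat(b1_n)$ as $b\to0^+$. Move $\bd(b1_n,1)$ to the left of $\bn(Z)$ in \eqref{E:Sh}. The value of $\psi'$ then tends to $1$. For $\Re z_k<0$, the function $\varrho^{-2z_k}\,2K_{2z_k}(2\beta\varrho)$ is bounded and tends to $\gamma(-2z_k)$ as $\varrho\to0$. By dominated convergence the limit is
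\[
\prod_k\gamma(-2z_k)\int\delta(\tau(Z))^{1/2}\prod_k\varrho_{2k-1}(\tau(Z))^{2z_k}\,dZ.
\]
The matrices $\sigma\bn(Z)\sigma^{-1}$ form the group ${}^tN\cap\sigma N\sigma^{-1}$, whose roots are in the positions $(2l-1,2k)$ with $k<l$. By the Gindikin--Karpelevich formula for the parameter $(z_1,-z_1,\dots,z_n,-z_n)$, the limit is $c(z)$.
\end{proof}

\section{$K$-finite data}\label{S:finite}

From now on $\pi$ is an irreducible generic representation of $G_m$.

\subsection{Reduction to spherical data}
Let $\mathcal A$ be the algebra of differential operators on $G$ generated by $U(\g)$ and the polynomials in $y=e_{2n}g$.

\begin{lm}\label{L:reduce}
For $D\in\mathcal A$ there are finitely many $u_j\in U(\g)$ and $B_j\in\mathcal B$ such that $\cO(Df_x)(1)=\sum_j\cO(u_jB_jf_x)(1)$ whenever all $\Re x_l>0$.
\end{lm}

\begin{proof}
We argue as in \S\,\ref{SS:symbols}, with $\fh$ the Lie algebra of the Shalika group and with symbols that are polynomials in $(E,y)$. The first $n$ coordinates of $y$ vanish on the domain of integration. So, modulo lower order, $\cO(Df_x)(1)$ depends only on the $K_n$-average of the symbol of $D$ at $E=\diag(H,-H)$ and $y=(0,v)$, where $H=H^*$. By classical invariant theory, this average is a polynomial in the $\tr(H^j)$ and the $vH^jv^*$. The former are symbols of elements of $U(\g)$. The latter are symbols of elements of $\mathcal B$, because $[\zeta_{j+1},yy^*]$ has symbol $2(j+1)\Re(yE^jy^*)$. The lemma follows by induction on the order of $D$.
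\end{proof}

\begin{prop}\label{P:reduce}
Let $W\in\sW(\pi,\psi)$ be $K_m$-finite and let $\Phi$ be standard. For $\Re s\gg0$, $J(s,W,\Phi)$ is a finite sum of terms
\[
\int_{|\omega|=\rho}P(\omega,s)\;u\,\cO f_{\alpha(\omega)+\kappa s/2}(1)\,|d\omega|.
\]
Here $u\in U(\g)$, the function $\alpha(\omega)\in\C^m$ is continuous, and $P$ is a polynomial in $s$ with continuous coefficients.
\end{prop}

\begin{proof}
By the subrepresentation theorem, $\pi$ is a quotient of a principal series induced from the lower Borel subgroup. Write its characters as
\[
\chi_j(a)=a^{p_j}\bar a^{p'_j}|a|^{2\alpha_j},\qquad p_j,p'_j\in\Z_{\ge0}.
\]
The Whittaker functionals on it are the multiples of the Jacquet integral, which is entire in $\alpha$ \cite[Theorem 15.4.1]{Wa}. So $W$ is the Jacquet integral $W_\varphi$ of a $K_m$-finite section $\varphi$. Fix $\varphi|_{K_m}$ and replace $\alpha$ by $\alpha(\omega)=\alpha+\omega(1,\dots,m)$. We obtain an entire family $W^\omega$ with $W^0=W$.

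We remove the $p_j,p'_j$ by tensoring with finite-dimensional representations, a device used in \cite{J1}. The sections $\varphi_l(g)=\varphi(g)(g^{-1})_{lm}$ belong to the principal series in which $p_m$ is lowered by one. Since the last row of $g$ is left $N_m$-invariant,
\[
W_\varphi(g)=\sum_lg_{ml}\,W_{\varphi_l}(g).
\]
Using conjugate entries we can lower $p'_m$ in the same way. For all but countably many $\omega$, all the principal series involved are irreducible. Their characters may then be permuted, and the spherical one is generated by its spherical vector. So for these $\omega$, $W^\omega$ is a linear combination of functions $P_l(e_mg)\,u_lW_{\alpha(\omega)}(g)$, where the $P_l$ are polynomials and the $u_l$ lie in the enveloping algebra of $G_m$.

We may take the pairs $(P_l,u_l)$ from a countable set, so one finite family works for uncountably many $\omega$. The minors formed from the values of these functions and of $W^\omega$ at points of $G_m$ are entire in $\omega$. Hence Cramer's rule gives
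\[
W^\omega(g)=\sum_lb_l(\omega)P_l(e_mg)\,u_lW_{\alpha(\omega)}(g)
\]
with meromorphic $b_l$. Choose a circle $|\omega|=\rho$ that avoids the poles of the $b_l$ and the points where two coordinates of $\alpha(\omega)$ differ by an integer. Then $W$ is the mean of $W^\omega$ over this circle.

Put $x=\alpha(\omega)+\kappa s/2$. The function $f$ attached to $W^\omega$ in \eqref{E:JS} is a combination of finitely many $Df_x$ with $D\in\mathcal A$, and the coefficients are polynomial in $s$ and continuous on the circle. For even $m$ this is the Leibniz rule. For odd $m$, we also decompose ${\rm Lie}(G_m)$ into the unipotent radical of the mirabolic subalgebra, $\g$, the center and ${\rm Lie}(K_m)$. The first summand acts on restrictions to $G$ by multiplication by linear forms in $y$. The proposition now follows from Lemmas \ref{L:reduce} and \ref{L:shift}. The interchange of integrals is justified by the uniform bounds in Lemma \ref{L:gauge}.
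\end{proof}

\subsection{Decay along the real axis}
Let $m\ge3$. Let $x=\alpha+T$ with $T\to+\infty$, where $\alpha$ stays in a compact set on which $\Re\alpha_j\ge1$ and $|\arg\alpha_j|\le\pi/2m$. For an integer $l$ with $|l|\le n-1$, put
\[
\mathcal G_l(z)=\frac{e^{2\pi ilz}}{\gamma(2z)}\prod_{j=1}^m\gamma(x_j\pm z),\qquad\theta=\frac{2\pi l}{m},\qquad Y=\bigl(\beta^2(2T)^{m-2}\bigr)^{1/m}.
\]

\begin{lm}\label{L:contour}
Let $\epsilon,B>0$. For large $T$ there is a path $\mathcal C_l$ in $\Re z\ge0$ with the following properties.
\begin{itemize}
\item[(1)] If $h$ is holomorphic and of polynomial growth on $\Re z\ge0$, then $\int_{i\R}\mathcal G_lh\,dz=\int_{\mathcal C_l}\mathcal G_lh\,dz$, and both integrals converge absolutely.
\item[(2)] $\int_{\mathcal C_l}|\mathcal G_l(z)|(1+|z|)^B\,|dz|\ll\gamma(2T)^{m-1}e^{-mY(\cos\theta-\epsilon)}$.
\end{itemize}
\end{lm}

\begin{proof}
By conjugation we may assume $l\ge0$, so that $0\le\theta\le\pi-2\pi/m$. Write $z=T-v$. If $\theta<\pi/2$, we take the line $\Re v=Y\cos\theta$. If $\theta\ge\pi/2$, we take the two rays $\arg v=\pm\vartheta$, where $\vartheta=\theta+\min(\epsilon/2,\pi/m)$.

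The poles in $\Re z\ge0$ satisfy $|\arg v|\ge\pi-\pi/2m$, so none lies between $i\R$ and $\mathcal C_l$. For fixed $T$ and large $z$ in that region, $|\Im z|\gg|z|$. The reflection formula and Stirling's formula give
\[
\mathcal G_l(z)\ll|z|^Ce^{-\pi(m-2l-1)|\Im z|}
\]
there. Since $m-2l-1\ge1$, this proves (1).

On $\mathcal C_l$, Stirling's formula gives, uniformly in $T$,
\[
|\mathcal G_l(T-v)|\ll(T+|v|)^C\,\gamma(2T)^{m-1}\,e^{\Re\Theta(v)},\qquad\Theta=\Theta_0+\Theta_1,
\]
where $\Theta_1(0)=0$ and
\[
\Theta_0(v)=mv\Bigl(\log\frac vY-1-i\theta\Bigr),\qquad\Theta_1'(v)=2\log\Bigl(1-\frac vT\Bigr)-m\log\Bigl(1-\frac v{2T}\Bigr).
\]

First let $|v|\le\sqrt{TY}$. Then $\Theta_1(v)=O(|v|^2/T)=o(|v|)$. The quantity $\Re\Theta_0/mY$ is a fixed function of $v/Y$ on a fixed path, and it tends to $-\infty$ at least linearly. On the line its maximum is $-\cos\theta$, attained at $v=Ye^{i\theta}$. On the rays, with $|v|=Yb$, it is at most $(b\log b-b)\cos\vartheta\le-\cos\vartheta$. Hence for large $T$
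\[
\Re\Theta(v)\le-mY(\cos\theta-2\epsilon/3).
\]

Now let $|v|\ge\sqrt{TY}$. We claim that the outward derivative of $\Re\Theta$ along the path is at most $-1$. On the upper half of the line this derivative is
\begin{multline*}
-m(\arg v-\theta)+2\arctan\frac{\Im v}{T-\Re v}-m\arctan\frac{\Im v}{2T-\Re v}\\
\le-\frac\pi2(m-4l)+\frac\pi2\max(4-m,0)+o(1).
\end{multline*}
Here $m-4l\ge1$, and $l=0$ if $m=3$, so the right side is at most $-\pi/2+o(1)$. On the lower half, $\theta$ is replaced by $-\theta$. On the rays we have $\cos\vartheta<0$, $\Im\Theta'=O(1)$ and
\[
\Re\Theta'(v)\ge m\log\frac{|v|}{Y(1+|v|/2T)}\ge m\log\frac{\sqrt{T/Y}}2\longrightarrow\infty.
\]
This proves the claim. As $Y$ is a constant times a positive power of $T$, the polynomial factors are absorbed, and (2) follows.
\end{proof}

\begin{thm}\label{T:decay}
Let $m\ge3$, let $W\in\sW(\pi,\psi)$ be $K_m$-finite, and let $\Phi$ be standard. For every $c<m\kappa(2\pi)^{2/m}$,
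\[
\frac{J(s,W,\Phi)}{L(s,\pi,\wedge^2)}\ll\Gamma_F(s)^{-n(m-2n)}\exp(-c\,s^{1-2/m})\quad\text{as $s\to+\infty$ in $\R$.}
\]
Consequently, no finite sum of such integrals is a non-zero polynomial multiple of $L(s,\pi,\wedge^2)$.
\end{thm}

\begin{proof}
By the reflection formula, $\mu(z)c(z)$ is a constant multiple of
\[
\prod_k\frac1{\gamma(2z_k)}\prod_{k<l}(z_k-z_l)\frac{\Gamma(1-\kappa+z_k+z_l)}{\Gamma(z_k+z_l)}\bigl(\cos\pi(2z_k-\kappa)-\cos\pi(2z_l-\kappa)\bigr).
\]
The last factors form a Vandermonde determinant. It is a linear combination of exponentials $e^{2\pi i\sum_kl_kz_k}$ in which, after reordering, $|l_k|\le k-1$. Insert \eqref{E:connection} into Theorem \ref{T:formula}, and use that $\Gamma_x\mu$ is even in each $z_k$. We find that $u\cO f_x(1)$ is a finite linear combination of integrals
\[
\int_{(i\R)^n}h(z)\prod_k\mathcal G_{l_k}(z_k)\,dz,\qquad h(z)=uI_z(1)\prod_{k<l}(z_k-z_l)\frac{\Gamma(1-\kappa+z_k+z_l)}{\Gamma(z_k+z_l)}.
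\]
The ratio of gamma functions is $1$ when $F=\C$. In both cases Proposition \ref{P:series} shows that $h$ is holomorphic and of polynomial growth where all $\Re z_k\ge0$. It does not depend on $T$. So we may apply Lemma \ref{L:contour} in each variable. Individual cosines can be negative, but
\[
\sum_k\cos\frac{2\pi l_k}m\ \ge\ \sum_{l=0}^{n-1}\cos\frac{2\pi l}m=\begin{cases}1&m=2n,\\ \frac12+\cos\frac\pi m&m=2n+1,\end{cases}
\]
and this is at least $1$. Therefore $u\cO f_x(1)\ll\gamma(2T)^{n(m-1)}e^{-(m-\epsilon)Y}$ for every $\epsilon>0$.

We apply this to the terms in Proposition \ref{P:reduce}, with $T=\kappa s/2-T_0$. The constant $T_0$ is chosen so that $\alpha(\omega)+T_0$ meets the conditions imposed before Lemma \ref{L:contour}. Since $Y\sim\kappa(2\pi)^{2/m}s^{1-2/m}$, we obtain
\[
J(s,W,\Phi)\ll\Gamma_F(s)^{n(m-1)}\exp(-c\,s^{1-2/m}).
\]
Finally, $L(s,\pi,\wedge^2)$ is a product of $\binom m2$ shifts of $\Gamma_F(s)$, and $\binom m2-n(m-1)=n(m-2n)$.
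\end{proof}

\section{Smooth test vectors}\label{S:smooth}

Write $L(s)=L(s,\pi,\wedge^2)$ and $R(s,W,\Phi)=J(s,W,\Phi)/L(s)$. We use three known results.
\begin{itemize}
\item[(a)] $R$ is entire in $s$ and jointly continuous in $(s,W,\Phi)$ \cite[Theorem 1.1]{JLST}.
\item[(b)] $L(s)$ is a finite sum of integrals $J(s,W_j,\Phi_j)$ \cite[Theorem 1.2]{JY}.
\item[(c)] Every smooth function on the mirabolic subgroup of $G_m$ that transforms by $\psi_m$ and has compact support modulo $N_m$ is the restriction of some $W\in\sW(\pi,\psi)$ \cite{J2,Ke}.
\end{itemize}

Until Theorem \ref{T:single} we assume that $m=2n\ge4$, and we let $h\in G_n$ act on $\sW(\pi,\psi)$ through $\bd(h,h)$. Put $\iota=\diag(-1,1,\dots,1)\in K_n$. We call $W$ or $\Phi$ \emph{even} or \emph{odd} if $\iota$ acts on it by $1$ or by $-1$. Since $J$ is $\iota$-invariant, it vanishes on pairs of opposite parity. We shall produce the poles of $L$ from even data and the remainder from odd data.

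Let $\cL_0$ be the space of entire functions that decrease rapidly in every vertical strip. Let $\cL$ be the space of entire multiples of $L$ that decrease rapidly at infinity in every vertical strip. For $h\in\cL_0$, Mellin inversion gives
\begin{equation}\label{E:multiplier}
h(s)J(s,W,\Phi)=J(s,W,\Phi'),
\end{equation}
where $\Phi'$ is an integral of positive dilates of $\Phi$. This operation preserves parity.

\begin{lm}\label{L:vertical}
If $W$ is $K$-finite and $\Phi$ is standard, then $e^{s^2}J(s,W,\Phi)\in\cL$.
\end{lm}

\begin{proof}
By (a) and Proposition \ref{P:reduce}, it suffices to show that $u\cO f_{\alpha+\kappa s/2}(1)$ continues to large $|\Im s|$ with polynomial growth in vertical strips, locally uniformly in $\alpha$. Suppose that all $\Im x_j\ge1$; the opposite case is symmetric. For $\Re x_j>0$, the poles in $z_k$ of the integrand in Theorem \ref{T:formula} lie in the first and third quadrants. So for any $B>0$ we may replace $i\R$ by the broken line through $B-i\infty$, $B$, $-B$ and $-B+i\infty$. The new integral is holomorphic for $\Re x_j>1-B$. For $\Re s$ bounded we have $\gamma(x_j\pm z_k)\ll(|s|+|z_k|)^Ce^{-\pi|\Im z_k|}$ on this path, while $\mu(z)\ll(1+|z|)^Ce^{2\pi n\sum_k|\Im z_k|}$. The bound follows from Lemma \ref{L:conv}.
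\end{proof}

\begin{lm}\label{L:even}
Let $s^*\in\C$. There are even $W_1,\Phi_1$ such that $L(s)-J(s,W_1,\Phi_1)\in(s-s^*)\cL_0$.
\end{lm}

\begin{proof}
Let $s_0\in\C$. By (b), the bilinear form $R(s_0,\cdot,\cdot)$ is non-zero. We claim that it is non-zero on even data. Otherwise $\iota$ acts by $-1$ on the quotient of $\sS(F^n)$ by the kernel of the form. This kernel is $G_n$-stable, and the commutators with $\iota$ generate ${\rm SL}_n(F)$ as a normal subgroup. So each distribution $R(s_0,W,\cdot)$ is ${\rm SL}_n(F)$-invariant. Since $K_n\cap{\rm SL}_n(F)$ is transitive on spheres, the distribution is $K_n$-invariant. It is also odd under $\iota$, so it is zero. This contradiction proves the claim.

Let $(W_{(j)})$ and $(\Phi_{(j)})$ be bases of the even $K$-finite Whittaker functions and of the even standard functions. By Lemma \ref{L:vertical} and a diagonal argument, we can choose $\epsilon_j>0$ with the following property. For all bounded sequences $(a_j)$ and $(b_j)$, the series $W=\sum_ja_j\epsilon_jW_{(j)}$ and $\Phi=\sum_jb_j\epsilon_j\Phi_{(j)}$ converge, and $e^{s^2}J(s,W,\Phi)\in\cL$. Let $s_1,s_2,\dots$ list $s^*$ and the poles of $L$ without repetition. By the claim and (a), each condition $R(s_j,W,\Phi)\ne0$ is open and dense in $\ell^\infty\times\ell^\infty$. By Baire's theorem we may fix $W,\Phi$ satisfying all of them.

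Since $\Re s_j\to-\infty$, some $h\in\cL_0$ has any prescribed finite jets at the $s_j$. Indeed, take $h=\sum_jP_j(s)e^{s^2-M_j(s-s_j)}$. The polynomial $P_j$ is chosen so that the $j$-th term corrects the jet at $s_j$ and leaves those at $s_1,\dots,s_{j-1}$ unchanged. Its degree is bounded independently of $M_j$, and its coefficients are polynomials in $M_j$. For large $M_j$, the $j$-th term is therefore at most $2^{-j}(1+|s|)^{-j}$ on $\Re s_j+1\le\Re s\le j$, and the series converges in $\cL_0$.

Choose the jets so that $L(s)\bigl(1-h(s)e^{s^2}R(s,W,\Phi)\bigr)$ is entire and vanishes at $s^*$. The lemma follows from \eqref{E:multiplier}.
\end{proof}

\begin{lm}\label{L:odd}
There is $s^*\in\C$ such that every element of $(s-s^*)\cL_0$ has the form $J(s,W_2,\Phi_2)$ with $W_2,\Phi_2$ odd.
\end{lm}

\begin{proof}
For $\Re s\gg0$, consider the continuous functional
\[
J_0(s,W)=\int_{N_{n-1}\backslash G_{n-1}}\cU W(\bd(a,a))\,|\det a|_F^{s-1}\,da,
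\]
where $G_{n-1}$ is embedded in the upper left corner of $G_n$. Let $h_1\in\cL_0$ and $\varphi\in C^\infty(K_n)$. By the Iwasawa decomposition and Mellin inversion, there is $\Phi\in\sS(F^n)$ with
\begin{equation}\label{E:J0}
J(s,W,\Phi)=h_1(s)\,J_0(s,\pi(\varphi)W)\quad\text{for all $W$.}
\end{equation}
Namely, $\Phi(te_nk)$ is a function of $t>0$ times the left $K_{n-1}$-average of $\varphi$.

We first show that every $h\in\cL_0$ has the form $J_0(s,W)$. The domain of integration of $J_0$ is a closed submanifold of the mirabolic subgroup modulo $N$, by \eqref{E:r}. So by (c), the image of $J_0$ contains the Laplace transform $\hat b$ of every smooth function $b$ supported in $[-1,1]$. By the open mapping theorem, null sequences of such $b$ lift to null sequences in $\sW(\pi,\psi)$. A partition of unity gives $h=\sum_{j\in\Z}e^{js}\hat b_j$, where $e^{M_j|j|}b_j\to0$ for some $M_j\to\infty$. Lift this null sequence. Translation by $a\in G_{n-1}$ multiplies $J_0$ by $|\det a|_F^{1-s}$, and it increases seminorms by at most a power of $\|a\|$. Hence the suitably rescaled translates of the lifts sum to the required $W$.

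Next, every $h\in\cL_0$ is a product $h_1h_2$ in $\cL_0$. Choose a Lipschitz function $\eta\ge0$ on $\R$ such that $\eta(v)/\log(2+|v|)\to\infty$, so slowly that $e^{\eta(\Im s)}h(s)$ still decreases rapidly in every strip. Put
\[
h_1(s)=\exp\Bigl(-\pi^{-1/2}\int_\R\eta(v)e^{(s-iv)^2}\,dv\Bigr).
\]
Then $|h_1(s)|\asymp e^{-\eta(\Im s)}$ in every strip, so $h_1$ and $h_2=h/h_1$ lie in $\cL_0$.

Write $h_2=J_0(s,W)$. As $J_0$ is $\iota$-invariant, we may take $W$ even. Let $X_+=E_{1n}$ and $X_-=E_{n1}$ be the matrix units in ${\rm Lie}(G_n)$. Then $J_0\circ\pi(X_+)=0$. The equivariance of $J_0$ under $G_{n-1}$ and the center shows that
\[
J_0\circ\pi([X_+,X_-])=-2\kappa n(s-s^*)J_0,
\]
where $s^*$ depends only on the central character of $\pi$. With $X=X_+-X_-\in{\rm Lie}(K_n)$, we obtain
\[
J_0(s,\pi(X)\pi(X_+)W)=-2\kappa n(s-s^*)h_2(s).
\]

The vector $\pi(X_+)W$ is odd. Its $K_n$-isotypic components $W_\nu$ decrease rapidly in the highest weight of $\nu$. Choose rapidly decreasing $a_\nu>0$ such that the $W_\nu/a_\nu$ still decrease rapidly, and put $W_2=\sum_\nu W_\nu/a_\nu$. Then $W_2$ is odd, and $\pi(X_+)W=\pi(\varphi_0)W_2$, where $\varphi_0$ is the smooth class function on $K_n$ that acts on $\nu$ by $a_\nu$. Also $\pi(X)\pi(\varphi_0)=\pi(\varphi)$ for some $\varphi\in C^\infty(K_n)$. By \eqref{E:J0}, $(s-s^*)h(s)=J(s,W_2,\Phi)$ for some $\Phi$. We take $\Phi_2$ to be the odd part of $\Phi$.
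\end{proof}

\begin{thm}\label{T:single}
For every $m\ge2$ there are $W\in\sW(\pi,\psi)$ and $\Phi\in\sS(F^n)$ such that $J(s,W,\Phi)=L(s,\pi,\wedge^2)$.
\end{thm}

\begin{proof}
For $m=2$ this is Tate's theory. For odd $m$ it is (b), because the integral is linear in $W$. For even $m\ge4$, let $s^*$ be as in Lemma \ref{L:odd}. Lemmas \ref{L:even} and \ref{L:odd} give even data $(W_1,\Phi_1)$ and odd data $(W_2,\Phi_2)$ with
\[
L(s)=J(s,W_1,\Phi_1)+J(s,W_2,\Phi_2).
\]
The two mixed integrals vanish by parity, so $L(s)=J(s,W_1+W_2,\Phi_1+\Phi_2)$.
\end{proof}

\end{document}
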